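# Singular rationally connected varieties without pluri-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Mumford's criterion for rational connectedness does not extend to smooth loci of normal projective varieties. In every dimension $n\geq 6$ there is a normal projective rational variety $X$ with $H^0(X,(\Omega^1_X)^{[\otimes m]})=0$ for all $m>0$ whose smooth locus is not even covered by complete rational curves. One can take $X$ singular only along a curve or, if $n\geq 8$, with hypersurface singularities or with rational singularities. In the positive direction, we deduce from recent results of the minimal model program that a normal projective variety with nef canonical divisor carries a non-zero pluri-form, whatever its singularities are. Here "nef" cannot be weakened to "pseudo-effective".

**Contents.** 1. Introduction. 2. Preliminaries. 3. A pseudo-effective divisor without twisted forms. 4. Cones over fibrations. 5. Nef divisors and non-zero pluri-forms. 6. Proof of Theorem 1.4.

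## 1. Introduction

A complex variety $U$, complete or not, is called rationally connected if two general points lie on the image of a morphism $\mathbb P^1\to U$. If $U$ is also smooth, then it has no non-zero pluri-forms: $H^0(U,(\Omega^1_U)^{\otimes m})=0$ for all $m>0$. Mumford conjectured the converse for projective $U$ (see [Kol96, IV.3.8.1]). This was proved for threefolds in [KMM92]. By [GHS03] and [BDPP13], the general case follows from the non-vanishing conjecture, a proof of which appears in the recent preprint [OAI26a]; see also [CP26].

Now let $X$ be a normal projective variety, and let $(\Omega^1_X)^{[\otimes m]}$ be the reflexive hull of $(\Omega^1_X)^{\otimes m}$. Its sections are the pluri-forms on the smooth locus $X_{\rm reg}$. Whether they can exist on a rationally connected $X$ depends on the singularities.

**Theorem 1.1** ([GKP14, Thm. 3.3]). *A rationally connected projective variety with factorial canonical singularities has no non-zero pluri-forms.*

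**Theorem 1.2** ([Ou14, Thm. 1.4]). *A rationally connected projective threefold with $\mathbb Q$-factorial terminal singularities has non-zero pluri-forms exactly when it is fibred over $\mathbb P^1$ in rationally connected surfaces with $\sum_z(1-1/m_z)\geq 2$. Here $m_z$ is the least multiplicity of a component of the fibre over $z$.*

In Theorem 1.2, the multiple fibres produce the pluri-forms, and they also force the rational curves joining general points to meet the singular locus. For Fano varieties, on the other hand, rational curves can be moved off the singularities. The following result is due to Keel and McKernan [KM99] for surfaces; see also [CT26].

**Theorem 1.3** ([Xu26]). *The smooth locus of a klt Fano variety is rationally connected.*

These results suggest a singular form of Mumford's criterion: a normal projective variety should have a rationally connected smooth locus as soon as it has no pluri-forms. Our main theorem shows that this is false.

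**Theorem 1.4.** *For every $n\geq 6$ there is a normal projective rational variety $X$ of dimension $n$ such that:*

1. *$H^0(X,(\Omega^1_X)^{[\otimes m]})=0$ for all $m>0$;*
2. *no complete rational curve in $X_{\rm reg}$ passes through a very general point, and the tangent bundle of $X_{\rm reg}$ is not ample on any complete curve.*

*Moreover, $X$ can be chosen to have any one of the following properties.*

* (a) *The singular locus of $X$ is a smooth rational curve, and $X_{\rm reg}$ is simply connected.*
* (b) *For $n\geq 8$: $X$ has hypersurface singularities, and $K_X$ is pseudo-effective.*
* (c) *For $n\geq 8$: $X$ has rational singularities, and $K_X$ is $\mathbb Q$-Cartier.*

By (c), the criterion fails even in the class of singularities for which reflexive $p$-forms are known to extend to resolutions [KS21]. Our examples are not log canonical. We do not decide the question for log canonical varieties, or in dimension at most five.

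The variety in (b) has a pseudo-effective canonical divisor and no pluri-forms. Our second theorem says that this cannot happen when the canonical divisor is nef. It makes no further assumption on the singularities, and as in Theorem 1.2 the forms come from fibrations.

**Theorem 1.5.** *Let $X$ be a normal projective variety of positive dimension such that $K_X$ is $\mathbb Q$-Cartier and nef. Then $X$ carries a non-zero pluri-form.*

*If $X$ is rationally connected, then there are a resolution $\mu:Y\to X$, fibrations $h_i:Y\to Z_i$ onto smooth projective varieties forming a tower $Y\to Z_1\dashrightarrow\cdots\dashrightarrow Z_r$ of strictly decreasing dimensions, and rational numbers $\lambda_i\geq0$, such that*
$$K_X+\sum_{i=1}^r\lambda_i\,\mu_*h_i^*K_{Z_i}$$
*is $\mathbb Q$-linearly equivalent to an effective divisor.*

The extra terms are needed, since all plurigenera of $X$ may vanish (Example 4.3). The proof of Theorem 1.5 uses the preprint [OAI26b] and, when $X$ is not rationally connected, the preprint [OAI26a]. Theorem 1.4 depends on neither.

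**Construction 1.6.** The varieties of Theorem 1.4 are obtained as follows. We find a smooth projective rational variety $Z$ and a pseudo-effective divisor $P$ on it such that no tensor bundle twisted by a positive multiple of $P$ has a section. We arrange that $M=k(K_Z-P)$ is relatively ample for a fibration $Z\to B$. The total space of $M$ then has a compactification whose boundary is a copy of $B$. This compactification, or its quotient by an involution, is $X$.

In §3 we construct $(Z,P)$. The divisor $P$ is the sum of a nef and an effective divisor, but with irrational coefficients. The idea of producing irrational numbers from projective bundles over abelian surfaces is Cutkosky's [Cut86]. Linear matrix inequalities over $\mathbb Q$ having only irrational solutions are well known in real algebraic geometry (compare [Sch16]). To make the base rational we use the quotient surface studied by Totaro [Tot12], which also appears in [Ou14, §2.3]. In §4 we compactify line bundles.

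In §5 we prove Theorem 1.5 by lowering the dimension at pseudo-effective thresholds. This method goes back to [DHP13], and it was applied to adjoint divisors with a nef part in [HL20] and [LP20], which are the closest earlier works. The last section proves Theorem 1.4.

## 2. Preliminaries

We work over $\mathbb C$. A fibration is a surjective morphism with connected fibres between normal projective varieties. We identify Cartier divisors with their line bundles, and we often keep the same letter for a divisor and its pull-back.

A smooth projective rationally connected variety is simply connected and has no pluri-forms. Its canonical divisor is not pseudo-effective if its dimension is positive. On such a variety, numerically equivalent $\mathbb Q$-divisors are $\mathbb Q$-linearly equivalent.

### 2.1. Pluri-forms and curves on open varieties

Sections of a reflexive sheaf on a normal variety extend over closed subsets of codimension at least two. In particular, pluri-forms on a normal variety can be computed on any smooth open subset whose complement has codimension at least two.

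**Lemma 2.1.** *Let $Z$ be a smooth projective rationally connected variety, and let $p:U\to Z$ be the total space of a line bundle $M$. Assume that*
$$H^0(Z,(\Omega^1_Z)^{\otimes a}\otimes M^{-b})=0\quad\text{for all }a\geq0,\ b>0.$$
*Then $U$ has no non-zero pluri-forms.*

*Proof.* There is an exact sequence
$$0\to p^*\Omega^1_Z\to\Omega^1_U\to p^*M^{-1}\to0. \tag{2.1}$$
Hence, for $m>0$, the bundle $(\Omega^1_U)^{\otimes m}$ has a filtration whose quotients are sums of bundles $p^*((\Omega^1_Z)^{\otimes a}\otimes M^{a-m})$ with $0\leq a\leq m$. As $p_*\mathcal O_U=\bigoplus_{j\geq0}M^{-j}$, the space of sections of such a bundle is
$$\bigoplus_{b\geq m-a}H^0(Z,(\Omega^1_Z)^{\otimes a}\otimes M^{-b}).$$
The summands with $b>0$ vanish by assumption. A summand with $b=0$ occurs only for $a=m$, and it vanishes because $Z$ is rationally connected. ∎

**Lemma 2.2.** *Let $U$ be a smooth variety, and let $f:C\to U$ be a morphism from a smooth projective curve such that $f^*T_U$ is nef. Then $\deg f^*\mathcal O_U(H)\geq0$ for every smooth divisor $H\subset U$.*

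*Proof.* This is clear if $f(C)\not\subset H$. Otherwise $f^*\mathcal O_U(H)=f^*N_{H/U}$ is a quotient of $f^*T_U$. ∎

A non-constant morphism $f:\mathbb P^1\to U$ is free if $f^*T_U$ is nef. Every such morphism passing through a very general point of a smooth quasi-projective variety is free (see [Kol96, II.3.11]).

### 2.2. Minimal model program

The following results are used only in §5. Let $Z$ be a smooth projective variety and $P$ a nef $\mathbb Q$-divisor on $Z$. The first two statements concern the generalized pair with zero boundary and nef part $P$.

**(M1)** ([BZ16, Lem. 4.4]) Suppose that $K_Z+P$ is not pseudo-effective. Then there is a birational map $\varphi:Z\dashrightarrow Z'$ to a $\mathbb Q$-factorial projective variety such that:

* $\varphi^{-1}$ contracts no divisor;
* $p^*(K_Z+P)\geq q^*(K_{Z'}+\varphi_*P)$ on a common resolution $p:W\to Z$, $q:W\to Z'$;
* there is a fibration $Z'\to T$ of relative Picard number one, with $\dim T<\dim Z$, for which $-(K_{Z'}+\varphi_*P)$ is relatively ample.

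**(M2)** ([OAI26b]) If $K_Z+P$ is pseudo-effective, then the generalized pair has a minimal model. We use only the following consequence: on some smooth projective variety mapping birationally to $Z$, the pull-back of $K_Z+P$ is the sum of a nef and an effective $\mathbb Q$-divisor.

**(M3)** ([Bir21]) Fano varieties $F$ with canonical singularities and $\dim F\leq d$ form a bounded family. Thus there is $r=r(d)$ such that $-rK_F$ is always very ample, and $(-K_F)^{\dim F}$ is bounded in terms of $d$.

**(M4)** ([BCE+02, Thm. 2.1] and [Leh15, Thm. 1.3]) Suppose that a very general point of $Z$ lies on a curve $C$ with $P\cdot C=0$. Then there are smooth projective varieties $W$ and $Z_1$ with $\dim Z_1<\dim Z$, a birational morphism $\mu:W\to Z$, a fibration $h:W\to Z_1$, and a nef $\mathbb Q$-divisor $P_1$ on $Z_1$, such that $\mu^*P\equiv h^*P_1$. The map $h$ is a model of the nef reduction of $P$.

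## 3. A pseudo-effective divisor without twisted forms

### 3.1. General properties

**Definition 3.1.** Let $Z$ be a smooth projective rational variety and $P$ a Cartier divisor on $Z$. We call $(Z,P)$ *admissible* if the following conditions hold.

* (A1) $H^0(Z,(\Omega^1_Z)^{\otimes a}\otimes\mathcal O_Z(bP+cK_Z))=0$ for all integers $a\geq0$, $b>0$ and $c$.
* (A2) $P\equiv N+\sum t_jH_j$, where $N$ is a nef $\mathbb R$-divisor, the $t_j$ are non-negative real numbers, and the $H_j$ are smooth divisors.

**Proposition 3.2.** *Let $(Z,P)$ be admissible, let $k>0$ be an integer, and let $p:U\to Z$ be the total space of $M=k(K_Z-P)$. Then $U$ has no non-zero pluri-forms and no free rational curves, and $T_U$ is not ample on any complete curve.*

*Proof.* The first assertion follows from (A1) and Lemma 2.1.

Let $f:C\to U$ be a non-constant morphism from a smooth projective curve with $f^*T_U$ nef, and put $\gamma=p\circ f$. The fibres of $p$ are affine, so $\gamma$ is not constant.

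The zero section is a smooth divisor in $U$ with line bundle $p^*M$, and the divisors $p^{-1}(H_j)$ are smooth. Lemma 2.2 and (A2) therefore give $\deg\gamma^*M\geq0$ and $\deg\gamma^*P\geq0$. Since $kK_Z=M+kP$, we get $\deg\gamma^*K_Z\geq0$.

On the other hand, $\gamma^*T_Z$ is a quotient of $f^*T_U$, so it is nef. Hence it has degree zero, and $f^*T_U$ is not ample. If $C$ were $\mathbb P^1$, then $\gamma^*T_Z$ would be trivial. The differential $\mathcal O_{\mathbb P^1}(2)\to\gamma^*T_Z$ would vanish and $\gamma$ would be constant, a contradiction. ∎

**Lemma 3.3.** *Let $(Z,P)$ be admissible.*

1. *If $W$ is a smooth projective rational variety, then $(Z\times W,P)$ is admissible.*
2. *If $Z'\to Z$ is the blow-up of the base locus of a general pencil in a very ample linear system, then $(Z',P)$ is admissible.*

*Proof.* (1) Condition (A2) pulls back. On $Z\times\{w\}$, the cotangent bundle of $Z\times W$ restricts to $\Omega^1_Z\oplus\mathcal O_Z^{\oplus\dim W}$, and the canonical divisor restricts to $K_Z$. So a section as in (A1) vanishes on every $Z\times\{w\}$.

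(2) By Bertini's theorem the centre is smooth and transversal to every $H_j$. The pull-backs of the $H_j$ are then smooth, which gives (A2). A section as in (A1) on $Z'$ defines one on the complement of the centre in $Z$. It extends to $Z$, and so it vanishes. ∎

### 3.2. An admissible pair of dimension five

Let $E=\mathbb C/\mathbb Z[e^{2\pi i/3}]$ and $A=E\times E$. Let $f_1,f_2,f_3\subset A$ be the kernels of the three homomorphisms $z_1,\ z_2,\ z_1+z_2:A\to E$. Then $f_i^2=0$, and $f_i\cdot f_j=1$ for $i\neq j$. For a real symmetric matrix $Q=\begin{pmatrix}\alpha&\beta\\ \beta&\delta\end{pmatrix}$ put
$$D_A(Q)=(\alpha-\beta)f_1+(\delta-\beta)f_2+\beta f_3.$$
A direct computation gives
$$D_A(Q)^2=2\det Q,\qquad D_A(Q)\cdot(f_1+f_2)=\operatorname{tr}Q.$$
On an abelian surface every effective divisor is nef. Moreover, a real class is nef exactly when its square and its degree against an ample class are both non-negative. Thus $D_A(Q)$ is nef if and only if $Q$ is positive semi-definite.

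The group $\mu_3$ acts diagonally on $A$ with nine fixed points. The minimal resolution $S$ of $A/\mu_3$ is a rational surface (see [Tot12] and [Ou14, §2.3]). The three homomorphisms above induce morphisms
$$S\to A/\mu_3\to E/\mu_3=\mathbb P^1.$$
Let $F_1,F_2,F_3$ be the pull-backs of $\mathcal O_{\mathbb P^1}(1)$, and put
$$D_S(Q)=(\alpha-\beta)F_1+(\delta-\beta)F_2+\beta F_3.$$
This divisor comes from a divisor on $A/\mu_3$ whose pull-back to $A$ is $3D_A(Q)$. In particular it is nef when $Q$ is positive semi-definite.

Consider the two families of matrices
$$Q_1(x,y)=\begin{pmatrix}y&x\\ x&2y\end{pmatrix},\qquad Q_2(x,y)=\begin{pmatrix}x&2y\\ 2y&2x\end{pmatrix}.$$
On $S\times S$ put
$$L(x,y)=\mathrm{pr}_1^*D_S(Q_1(x,y))+\mathrm{pr}_2^*D_S(Q_2(x,y)).$$
It depends linearly on $(x,y)$ and is Cartier for $(x,y)\in\mathbb Z^2$. Let $\widetilde L(x,y)$ be the corresponding divisor on $A\times A$, defined with $3D_A$ in place of $D_S$.

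**Lemma 3.4.** *The $\mathbb R$-divisor $L(\sqrt2,1)$ is nef. For $(x,y)\in\mathbb Z^2\setminus\{0\}$ we have $H^0(A\times A,\widetilde L(x,y))=0$.*

*Proof.* The matrix $Q_1$ is positive semi-definite exactly when $y\geq0$ and $x^2\leq2y^2$. The matrix $Q_2$ is positive semi-definite exactly when $x\geq0$ and $x^2\geq2y^2$. Both are so exactly when $x=\sqrt2\,y\geq0$. This gives the first claim.

If $\widetilde L(x,y)$ has a non-zero section, then by the Künneth formula so have $3D_A(Q_1)$ and $3D_A(Q_2)$. Both are then nef, so $x=\sqrt2\,y$. For integers this forces $x=y=0$. ∎

Put $L_1=L(1,0)$ and $L_2=L(0,1)$. Let
$$\pi:Z_0=\operatorname{Proj}\operatorname{Sym}(L_1\oplus L_2)\to S\times S,$$
and let $P=\mathcal O_{Z_0}(1)$. Then $Z_0$ is a smooth projective rational fivefold.

**Proposition 3.5.** *The pair $(Z_0,P)$ is admissible.*

*Proof.* The summand $L_j$ of $\pi_*P$ defines a section $H_j\in|P-\pi^*L_j|$ of $\pi$, which is a smooth divisor. We have
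$$(1+\sqrt2)P\equiv\pi^*L(\sqrt2,1)+\sqrt2\,H_1+H_2.$$
So (A2) follows from Lemma 3.4.

To prove (A1), put $\widetilde L_1=\widetilde L(1,0)$ and $\widetilde L_2=\widetilde L(0,1)$, and let
$$\widetilde\pi:\widetilde Z=\operatorname{Proj}\operatorname{Sym}(\widetilde L_1\oplus\widetilde L_2)\to A\times A,$$
with tautological divisor $\widetilde P$. Let $A^\circ\subset A$ be the complement of the nine fixed points. The open set $\widetilde\pi^{-1}(A^\circ\times A^\circ)$ is étale over $Z_0$, and $P$ pulls back to $\widetilde P$ on it. Its complement in $\widetilde Z$ has codimension two. Hence a non-zero section as in (A1) gives a non-zero section of
$$(\Omega^1_{\widetilde Z})^{\otimes a}\otimes\mathcal O(b\widetilde P+cK_{\widetilde Z})$$
on all of $\widetilde Z$.

The cotangent bundle of $A\times A$ is trivial, so there is an exact sequence
$$0\to\mathcal O^{\oplus4}\to\Omega^1_{\widetilde Z}\to\mathcal O(K_{\widetilde Z})\to0,\qquad K_{\widetilde Z}=-2\widetilde P+\widetilde\pi^*\widetilde L(1,1).$$
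Therefore $b\widetilde P+eK_{\widetilde Z}$ has a non-zero section for some $e\in\mathbb Z$. But
$$\widetilde\pi_*\mathcal O(b\widetilde P+eK_{\widetilde Z})=\bigoplus_{\substack{i,j\geq0\\ i+j=b-2e}}\widetilde L(i+e,j+e).$$
In each summand the two arguments are integers with sum $b>0$. By Lemma 3.4 no summand has a non-zero section, a contradiction. ∎

## 4. Cones over fibrations

Let $g:Z\to B$ be a fibration between smooth projective varieties with $\dim B<\dim Z$, and let $M$ be a $g$-ample line bundle. The $\mathcal O_B$-algebra $\mathcal R=\bigoplus_{j\geq0}g_*M^j$ is normal and finitely generated. Define
$$X(g,M)=\operatorname{Proj}_B\mathcal R[s],\qquad\deg s=1.$$
This is a normal projective variety of dimension $\dim Z+1$. Its open subset $\{s\neq0\}$ is the relative affine cone $\operatorname{Spec}_B\mathcal R$. The vertices form a closed subvariety, which we identify with $B$.

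**Lemma 4.1.** *The subvariety $B$ has codimension at least two in $X(g,M)$, and its complement is the total space $U$ of $M$. If the general fibre of $g$ is of general type, then $B$ is exactly the singular locus.*

*Proof.* The codimension is $\dim Z-\dim B+1\geq2$. To identify the complement, we work over an affine open subset of $B$. The complement of the vertices is covered by the sets $\{\sigma\neq0\}$, where $\sigma\in\mathcal R$ is homogeneous of positive degree. Let $Z_\sigma\subset Z$ be the affine open set where $\sigma\neq0$. The degree zero part of $\mathcal R[s,\sigma^{-1}]$ is
$$\bigoplus_{i\geq0}s^i\,H^0(Z_\sigma,M^{-i}).$$
This is the coordinate ring of the total space of $M|_{Z_\sigma}$.

Suppose that $X(g,M)$ is smooth at some point of $B$. Then it is smooth along a dense open subset of $B$. By generic smoothness, the affine cone over a general fibre $F$ is smooth. A positively graded $\mathbb C$-algebra that is regular at its vertex is a polynomial ring. So $F$ is a weighted projective space, and it is not of general type. ∎

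**Construction 4.2.** Let $\Sigma\to\mathbb P^1\times\mathbb P^1$ be the double cover branched along a smooth curve of bidegree $(2,6)$, with covering involution $\iota$. The second projection makes $\Sigma$ a conic bundle, so $\Sigma$ is rational. The first projection is a fibration in curves of genus two, and $K_\Sigma$ is the pull-back of $\mathcal O(-1,1)$.

Let $Y$ be a smooth projective variety and $P$ a Cartier divisor on $Y$. Put
$$Z=Y\times\Sigma,\qquad B=Y\times\mathbb P^1,$$
and let $g:Z\to B$ be induced by the genus two fibration. For $k>0$ the divisor $M=k(K_Z-P)$ is $g$-ample. We write
$$X_k(Y,P)=X(g,M).$$

By (2.1), $K_U=p^*(K_Z-M)$. Hence
$$kK_U=p^*\bigl(kP-(k-1)M\bigr). \tag{4.1}$$
The line bundle $p^*M$ is defined by the zero section, which is disjoint from $B$ and so is a Cartier divisor on $X_k(Y,P)$. The divisor $P$ extends through the morphism $X_k(Y,P)\to Y$. Thus the canonical divisor of $X_k(Y,P)$ is $\mathbb Q$-Cartier. For $k=1$ it is the pull-back of $P$.

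For $k=1$ we have, locally on $B$,
$$\mathcal R\cong\mathcal O_B[u,v,w]/(w^2-\phi(u,v)),$$
where $u,v,w$ have degrees $1,1,3$ and $\phi$ is a binary sextic with coefficients in $\mathcal O_B$. So $X_1(Y,P)$ has hypersurface singularities.

**Example 4.3.** Let $Y$ be the blow-up of $\mathbb P^2$ at sixteen very general points, and let $P=4H-\sum E_i$. By Nagata's theorem [Nag59], $P$ is nef and no positive multiple of $P$ has a non-zero section. Hence $X_1(Y,P)$ is a normal rational fivefold with hypersurface singularities, whose canonical divisor is nef and whose plurigenera all vanish.

## 5. Nef divisors and non-zero pluri-forms

The following proposition is the inductive step in the proof of Theorem 1.5.

**Proposition 5.1.** *Let $Z$ be a smooth projective rationally connected variety of dimension $d>0$, and let $P$ be a nef $\mathbb Q$-divisor on $Z$. Then there are smooth projective varieties $W$ and $Z_1$ with $\dim Z_1<d$, a birational morphism $\mu:W\to Z$ and a fibration $h:W\to Z_1$ such that*
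$$\mu^*(P+\lambda K_Z)\sim_{\mathbb Q}h^*P_1+G.$$
*Here $\lambda\geq0$ is rational, $P_1$ is a nef $\mathbb Q$-divisor and $G$ is an effective $\mathbb Q$-divisor.*

*Proof.* After rescaling we may assume that $P$ is Cartier. Put
$$\tau=\inf\{t\geq0\mid K_Z+tP\text{ is pseudo-effective}\}.$$
Since $K_Z$ is not pseudo-effective, $\tau\in(0,\infty]$. Let $\lambda=1/\tau$, with $\lambda=0$ if $\tau=\infty$. In both cases $P+\lambda K_Z$ is pseudo-effective.

We first show that $\lambda$ is rational and that $P+\lambda K_Z$ has degree zero on a covering family of curves. Choose a rational number $t$ with $0<t<\tau$, and apply (M1) to $tP$. Write $P'=\varphi_*P$. As $P$ is nef, the negativity lemma gives $q^*P'\geq p^*P$. Together with the inequality in (M1), this yields
$$K_W\geq p^*K_Z\geq q^*K_{Z'}.$$
Hence $Z'$ has canonical singularities, and so does a general fibre $F$ of $Z'\to T$.

The map $\varphi^{-1}$ is an open immersion outside a subset of codimension at least two. General complete intersection curves in general fibres avoid this subset, so we may regard them as a covering family of curves on $Z$. In particular $P'$ has non-negative degree on them. Since the relative Picard number is one and $-(K_{Z'}+tP')$ is relatively ample, it follows that $-K_F$ is ample.

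Take $r$ as in (M3), and let $C\subset F$ be a general complete intersection curve of members of $|-rK_F|$. If $F$ is a curve, take $C=F$. Put
$$\lambda_t=\frac{P\cdot C}{-K_Z\cdot C}.$$
The numerator is an integer. The denominator is a positive integer, bounded in terms of $d$ by (M3). We have $(K_Z+tP)\cdot C<0$. We also have $(P+\lambda K_Z)\cdot C\geq0$, because $C$ moves in a covering family. Thus
$$\lambda\leq\lambda_t<1/t.$$
Rational numbers with bounded denominator form a closed discrete subset of $\mathbb R$. Letting $t$ tend to $\tau$, we find a value of $t$ with $\lambda_t=\lambda$. So $\lambda$ is rational, and $(P+\lambda K_Z)\cdot C=0$ for the corresponding family of curves.

Next, there is a birational morphism $\mu:W\to Z$ from a smooth projective variety with
$$\mu^*(P+\lambda K_Z)=N+G,$$
where $N$ is a nef $\mathbb Q$-divisor and $G$ is an effective $\mathbb Q$-divisor. If $\lambda=0$, take $W=Z$ and $N=P$. Otherwise apply (M2) to $\tau P$.

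Let $\widetilde C$ be the strict transform of a general member of our family. It is not contained in the support of $G$, and $(N+G)\cdot\widetilde C=0$. Hence $N\cdot\widetilde C=0$. By (M4), after replacing $W$ by a higher model, we have $N\equiv h^*P_1$ with $\dim Z_1<d$. Since $W$ is rationally connected, $N\sim_{\mathbb Q}h^*P_1$. ∎

**Corollary 5.2.** *Let $P$ be a nef Cartier divisor on a smooth projective rationally connected variety $Z$. Then*
$$H^0(Z,(\Omega^1_Z)^{\otimes a}\otimes\mathcal O_Z(bP))\neq0$$
*for some $a\geq0$ and $b>0$.*

*Proof.* The variety $Z_1$ in Proposition 5.1 is again rationally connected. Apply the proposition to $(Z_1,P_1)$, and continue until the base is a point. Choose a smooth projective $Y$ with a birational morphism $h_0:Y\to Z$ which resolves all the maps obtained, including $h_i:Y\to Z_i$. Adding up the relations, we find rational numbers $\lambda_i\geq0$ such that
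$$h_0^*(P+\lambda_0K_Z)+\sum_{i\geq1}\lambda_i\,h_i^*K_{Z_i}\sim_{\mathbb Q}G'\geq0. \tag{5.1}$$

The differential of $h_i$ embeds $h_i^*\mathcal O(K_{Z_i})$ into $\Omega_Y^{\dim Z_i}\subset(\Omega^1_Y)^{\otimes\dim Z_i}$, and likewise for $h_0$. A sufficiently divisible multiple of (5.1) therefore gives a non-zero section of $(\Omega^1_Y)^{\otimes a}\otimes h_0^*\mathcal O_Z(bP)$ with $b>0$. This section descends to $Z$, because $h_0$ is an isomorphism over the complement of a subset of codimension at least two. ∎

Proposition 3.5 shows that Corollary 5.2 fails for pseudo-effective divisors. Conversely, the corollary shows that the coefficients $t_j$ in (A2) can never all be rational.

*Proof of Theorem 1.5.* Let $\nu:Z\to X$ be a resolution.

Suppose first that $Z$ is not rationally connected. A smooth projective model $R$ of its maximal rationally connected quotient has positive dimension and is not uniruled [GHS03]. So $K_R$ is pseudo-effective [BDPP13]. By the non-vanishing theorem of [OAI26a], some positive multiple of $K_R$ has a non-zero section. Its pull-back is a non-zero pluri-form on $Z$, and hence on $X$.

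Suppose now that $Z$ is rationally connected. Apply (5.1) to the nef $\mathbb Q$-divisor $P=\nu^*K_X$, and push forward by $\mu=\nu\circ h_0$. We find that
$$(1+\lambda_0)K_X+\sum_{i\geq1}\lambda_i\,\mu_*h_i^*K_{Z_i}$$
is $\mathbb Q$-linearly equivalent to an effective divisor. Dividing by $1+\lambda_0$ gives the second assertion.

Finally, let $X^\circ\subset X$ be the open set over which $\nu$ is an isomorphism. Its complement has codimension at least two. Corollary 5.2 gives a non-zero section of $(\Omega^1_{X^\circ})^{\otimes a}\otimes\mathcal O(bK_{X^\circ})$ for some $b>0$. This bundle is contained in $(\Omega^1_{X^\circ})^{\otimes(a+b\dim X)}$, so $X$ carries a non-zero pluri-form. ∎

## 6. Proof of Theorem 1.4

Let $(Z_0,P)$ be the admissible pair of Proposition 3.5. We treat the three cases in turn.

*Case* (a). Let $Y=Z_0\times\mathbb P^{n-6}$. Choose a very ample divisor $H$ on $Y$ such that $K_Y+H$ and $K_Y+H-P$ are both ample. Let $Z\subset Y\times\mathbb P^1$ be the blow-up of the base locus of a general pencil in $|H|$, with its fibration $g:Z\to\mathbb P^1$. By Lemma 3.3 the pair $(Z,P)$ is admissible.

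By adjunction, $K_Z$ is the restriction of $(K_Y+H)\boxtimes\mathcal O_{\mathbb P^1}(-1)$. Hence $M=K_Z-P$ is $g$-ample, and the general fibre of $g$ is of general type.

Put $X=X(g,M)$. It has dimension $n$ and is birational to $Z\times\mathbb A^1$, so it is rational. By Lemma 4.1, its singular locus is isomorphic to $\mathbb P^1$ and $X_{\rm reg}$ is the total space of $M$. In particular $X_{\rm reg}$ is simply connected. Properties (1) and (2) follow from Proposition 3.2.

*Case* (b). Let $Y=Z_0\times\mathbb P^{n-8}$ and $X=X_1(Y,P)$. Then $X$ is rational of dimension $n$. The pair $(Y\times\Sigma,P)$ is admissible by Lemma 3.3, so (1) and (2) follow from Lemma 4.1 and Proposition 3.2. By Construction 4.2, $X$ has hypersurface singularities and $K_X$ is the pull-back of $P$ under a surjective morphism. Hence $K_X$ is pseudo-effective, by (A2).

*Case* (c). Keep $Y=Z_0\times\mathbb P^{n-8}$ and $Z=Y\times\Sigma$. Let $X'=X_3(Y,P)$, so that $M=3(K_Z-P)$. As in case (b), $X'$ satisfies (1) and (2), and $X'_{\rm reg}=U$ contains no free rational curve.

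The involution $\iota$ acts on $Z$ over $B$. It acts naturally on the canonical bundle, and it acts on $P$ because $P$ is pulled back from $B$. Hence it acts on $M$ and on $X'$. Let
$$\theta:X'\to X=X'/\iota$$
be the quotient. Since $Z/\iota=Y\times\mathbb P^1\times\mathbb P^1$, the variety $X$ is birational to a line bundle over a rational variety. So it is rational.

The fixed locus of $\iota$ on $Z$ is a divisor, along which $\iota$ acts on the fibres of $M$ by $(-1)^3=-1$. So the fixed locus on $U$ has codimension two. As $B$ also has codimension two in $X'$, the morphism $\theta$ is étale in codimension one. Therefore $K_X$ is $\mathbb Q$-Cartier by (4.1). Pluri-forms on $X$ pull back injectively to pluri-forms on $X'$, which gives (1).

By purity of the branch locus, $\theta$ is étale over $X_{\rm reg}$, and so $\theta^{-1}(X_{\rm reg})\subset U$. A free rational curve in $X_{\rm reg}$ would lift to one in $U$. Likewise, a complete curve on which the tangent bundle is ample would lift, after an étale cover, to such a curve in $U$. Proposition 3.2 excludes both, which gives (2).

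It remains to show that $X$ has rational singularities. The open set $U/\iota$ has quotient singularities, so we only need to consider $(\operatorname{Spec}_B\mathcal R)/\iota$. Let
$$\rho:V=\operatorname{Spec}_Z\bigoplus_{j\geq0}M^j\longrightarrow\operatorname{Spec}_B\mathcal R$$
be the natural resolution. Its fibres have dimension at most one, and $R^1\rho_*\mathcal O_V$ corresponds to the $\mathcal R$-module $\bigoplus_{j\geq0}R^1g_*M^j$.

The morphism $g$ factors through the double cover $Z\to B\times\mathbb P^1$. Locally over $B$, the direct image of $M^j$ under this cover is
$$\mathcal O_{\mathbb P^1}(3j)\oplus\mathcal O_{\mathbb P^1}(3j-3).$$
Hence $R^1g_*M^j=0$ for $j\geq1$. For $j=0$ the only contribution comes from the summand $\mathcal O_{\mathbb P^1}(-3)$, on which $\iota$ acts by $-1$. So $R^1\rho_*\mathcal O_V$ has no $\iota$-invariant part.

It follows that the structure sheaf has no higher direct images under the proper birational morphism $V/\iota\to(\operatorname{Spec}_B\mathcal R)/\iota$. The source has quotient singularities, which are rational. Hence the target has rational singularities too. This completes the proof of Theorem 1.4. ∎
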